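# Dimension Reduction via Singular Values: Simpler Clustering Algorithms for Non-Spherical Mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson, Bafna, Buhai, Kothari and Steurer showed how to robustly cluster well-separated Gaussian mixtures in time $d^{O(1)}$ when the components are centered, and in quasi-polynomial time when they share a covariance, up to dimension-free factors. We give one short proof of both theorems. It uses no sum-of-squares reasoning and calls no earlier learning algorithm. We downweight points until low-degree polynomials satisfy a Poincaré inequality on the data, and then take a singular value decomposition of the Hermite moments. The algorithm is deterministic and tolerates adaptive outliers. For identical covariances it lowers the exponent of $d$ in the running time from $O(\log^2 w_{\min}^{-1})$ to $O(\log w_{\min}^{-1})$, where $w_{\min}$ is the least mixing weight.

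## 1 Introduction

Suppose we see points drawn from a mixture $\sum_{i\le k}w_iN(\mu_i,\Sigma_i)$ on $\mathbb R^d$, a small fraction of which have been replaced by outliers. We want to tell which component produced which point. We think of $d$ as much larger than $w_{\min}^{-1}$.

For spherical components, Vempala and Wang [VW04] reduce the dimension with one singular value decomposition (SVD). For arbitrary covariances, the exponent of $d$ in the known robust algorithms grows with $k$ [BK20, DHKK20, BDJ+22], and a statistical query lower bound indicates that it must [DKS17]. Building on Buhai and Steurer [BS23], Anderson et al. [ABB+26] showed that centered mixtures and identical-covariance mixtures can be clustered much faster.

**Does dimension reduction need sum-of-squares?** The proof in [ABB+26] describes the uninformative directions by polynomial constraints. It passes to their orthogonal complement through a second system, which quantifies over sum-of-squares proofs, and rounds that system. Around this core it calls algorithms for robust moment estimation, robust isotropic position, Frobenius partial clustering, robust Gaussian estimation and hypothesis selection. It also needs an identifiability theorem for mixtures. The spectral algorithm of [DKL+23] can replace the Frobenius step, but we know of no other simplification.

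**Our results.** We reprove both main theorems of [ABB+26] by a single argument. Its only outside ingredients are three classical inequalities for Gaussian polynomials and the Vapnik–Chervonenkis theorem. For a large absolute constant $C$, put
$$f=\exp\exp\big(Cw_{\min}^{-1}\log w_{\min}^{-1}\big),\qquad g=\exp(f^2).$$
Call a mixture *well-separated* if its components are pairwise $f$-separated in the sense of Definition 3.2. This holds when their total variation distances are close enough to $1$ in terms of $w_{\min}$.

**Theorem 1.1 (Centered components; full version in Theorem 6.1).** *Consider a well-separated mixture of $k$ centered Gaussians, and let $\varepsilon\le1/f$. From $d^{O(1)}f^{O(1)}$ samples of any distribution within total variation distance $\varepsilon$ of the mixture, one can compute a clustering in time $d^{O(1)}g^{O(1)}$. With high probability it errs on an $O(kw_{\min}^{-1}\max\{\varepsilon,k^{-k}\})$ fraction of each cluster.*

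**Theorem 1.2 (Identical covariances; full version in Theorem 6.1).** *The same holds for well-separated mixtures with arbitrary means and a common unknown covariance, with $d^{O(\log w_{\min}^{-1})}$ in place of $d^{O(1)}$.*

**Remark 1.3.** Theorem 6.1 implies the full statements, Theorems 5.2 and 6.2 of [ABB+26]. It asks for less separation, allows more outliers, and has one exponential fewer in $g$. The exponent in Theorem 1.2 now matches the $d^{\Omega(\log k)}$ statistical query lower bound for uniform weights [DKK+25].

**Our key idea: a linear test for uninformative directions.** Let $T$ be the fourth Hermite moment of a centered mixture. Anderson et al. show that $v$ is uninformative if $T(v,v,v,v)$ and $T(v,v,\cdot,\cdot)$ are small. These conditions are nonlinear in $v$, but both follow from the *linear* condition that $T(v,\cdot,\cdot,\cdot)$ is small. If $\|T\|_F$ is bounded, the $d\times d^3$ flattening of $T$ has boundedly many large singular values. So the linear condition holds on a subspace of bounded codimension, which an SVD finds. The high rank of the square flattening, an obstacle raised in [ABB+26], plays no role.

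**Relation to earlier work.** Several ingredients are borrowed, and all are proved below.

- Filtering is from [DKK+16], and filtering or splitting is from [DKS18]. Closest to our Section 4 is [DKL+23], which does this for quadratics after whitening by the corrupted covariance.
- Singular vectors of flattened Hermite tensors, up to order $O(k)$, and splitting along thin directions appear in [BDJ+22]. Formula (2) is in [Kan21].
- Bounding moments by induction on the degree through a Poincaré inequality appears in [KS17, LL22].
- Section 5.2 is the Hessian computation of [ABB+26, Proposition 2.4]. Section 5.3 is the moment comparison of [BS23], in a form also used in [ABB+26, DKK+25].

What we add is the linear test above, a filter that handles all degrees at once, and splits that can be verified from the data. The last of these removes the need for candidate lists.

## 2 Technical Overview

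**One kind of separation.** Two separated components give very different $L^2$ norms to some quadratic $p$. By anti-concentration, $|p|$ stays within a fixed factor of its norm on most of each component. So the data show a gap in $\log|p|$, and any such gap is a safe place to split.

**One filter.** Put the corrupted data in isotropic position. Each component makes up a fixed fraction of the data, so its polynomial norms are bounded in terms of those of the data. The Gaussian Poincaré inequality then bounds the variance of a polynomial $q$ on each component by a multiple of the mean of $\|\nabla q\|^2$ *on the data*. If the variance of $q$ on the data is much larger than that, we can split or discard outliers. Otherwise the data themselves satisfy a Poincaré inequality, which makes their Hermite moments bounded and accurate.

**One SVD.** The SVD now yields a low-dimensional subspace outside which every $\Sigma_i$ acts almost as the identity. If some component has a thin direction, a search in this subspace finds a split. If none has, all components give comparable norms to all quadratics. They are separated, so only one of them can be present.

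## 3 Preliminaries

We count exact arithmetic operations and treat eigendecomposition as a polynomial-time primitive.

Let $G_i=N(\mu_i,\Sigma_i)$ with $\Sigma_i\succ0$. Put $S_i=\Sigma_i-I_d$ and $w=w_{\min}/2$, and assume $k\ge2$. We are always in one of two cases, both invariant under affine maps.

- **Case I.** All means are equal. Put $t=4$.
- **Case II.** All covariances are equal. Put $t=4r$, where $r=\lceil\log_2(4/w)\rceil$.

Let $\mathcal P_j$ be the space of polynomials of degree at most $j$. For a distribution $\mathcal D$, write $\|p\|_{\mathcal D}^2=\mathbb E_{\mathcal D}\,p^2$ and $\|\nabla p\|_{\mathcal D}^2=\mathbb E_{\mathcal D}\|\nabla p\|^2$. The subscript $i$ stands for $G_i$.

### 3.1 Gaussian Distributions

**Fact 3.1.** *Let $G=N(\mu,\Sigma)$ with $\Sigma\succ0$, and let $0\ne p\in\mathcal P_j$ with $j\ge1$.*

*(a) (Anti-concentration [CW01].) $\mathbb P_G(|p|\le\beta\|p\|_G)\le O(j\beta^{1/j})$ for all $\beta>0$.*

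*(b) (Poincaré inequality [Bog98].) $\operatorname{Var}_Gp\le\|\Sigma\|\,\|\nabla p\|_G^2$.*

*(c) (Hypercontractivity [Bog98].) $\mathbb E_G\,p^4\le9^j\|p\|_G^4$.*

For a quadratic $p$ with $b=\nabla p(\mu)$ and $Q=\nabla^2p$, direct computation gives
$$\operatorname{Var}_Gp=b^\top\Sigma b+\tfrac12\|\Sigma^{1/2}Q\Sigma^{1/2}\|_F^2.\tag{1}$$

The *Hermite tensors* $H_j(x)$ are the symmetric tensors defined by
$$\sum_j\langle H_j(x),\xi^{\otimes j}\rangle/j!=e^{\langle\xi,x\rangle-\|\xi\|^2/2}.$$
Thus $H_0=1$, $H_1=x$ and $H_2=xx^\top-I_d$. Differentiating gives $\partial_m\langle Q,H_j\rangle=j\langle Q(e_m,\cdot),H_{j-1}\rangle$ for symmetric $Q$. The generating function has mean $e^{\langle\xi,\mu_i\rangle+\xi^\top S_i\xi/2}$ under $G_i$, so
$$\mathbb E_iH_j=\sum_{l\le j/2}c_{j,l}\operatorname{Sym}\big(\mu_i^{\otimes(j-2l)}\otimes S_i^{\otimes l}\big),\qquad c_{j,l}=\frac{j!}{(j-2l)!\,l!\,2^l}.\tag{2}$$
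Here $\operatorname{Sym}$ averages over permutations of the modes. The numbers $c_{j,l}$ count involutions of $[j]$, so $\sum_lc_{j,l}\le j!$.

**Definition 3.2 (Parameter separation [BK20, DHKK20]).** Two components are *$\Delta$-separated* if, for one of their two orderings $(i,j)$, one of the following holds:

1. $\langle\mu_i-\mu_j,v\rangle^2>\Delta^2\,v^\top(\Sigma_i+\Sigma_j)v$ for some $v$;
2. $v^\top\Sigma_iv>\Delta^2\,v^\top\Sigma_jv$ for some $v$;
3. $\|A-I_d\|_F>\Delta\|A\|$, where $A=\Sigma_i^{-1/2}\Sigma_j\Sigma_i^{-1/2}$.

This is the hypothesis of [ABB+26]. Gaussians that are not $\Delta$-separated have total variation distance at most $1-\exp(-O(\Delta^2\log\Delta))$ [BK20, Proposition A.1]. That fact serves only to interpret the hypothesis.

**Lemma 3.3 (Separating quadratic).** *For such a pair $(i,j)$, some nonzero $p\in\mathcal P_2$ has $\|p\|_i\ge(\Delta/2)\|p\|_j$.*

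*Proof.* Under conditions 1 and 2, take $p=\langle v,x-\mu_j\rangle$. Condition 3 can only occur in Case I, so we may change coordinates to get $G_i=N(0,I_d)$ and $G_j=N(0,A)$. Take $p=x^\top(A-I_d)x-\operatorname{tr}((A-I_d)A)$. Then $|\mathbb E_ip|=\|A-I_d\|_F^2$, while $\mathbb E_jp=0$ and (1) give $\|p\|_j\le\sqrt2\|A\|\,\|A-I_d\|_F$. ∎

### 3.2 Regular Samples

Let $X=X_1\cup\dots\cup X_k$ be $n$ clean samples, grouped by component, and put $X_J=\bigcup_{i\in J}X_i$. The input $Y$ is $X$ with some points replaced by outliers. Repeated points count as distinct elements.

**Lemma 3.4 (Regularity).** *Let $\Delta\ge2^t/w$ and $n\ge(d^t\Delta)^{C'}$, for a large absolute constant $C'$. With probability $1-O(1/(d\Delta))$, the following hold for all $i$, all $p\in\mathcal P_t$ and all intervals $W$:*

*(R1) $|X_i|\ge wn$;*

*(R2) $|\mathbb P_{X_i}(p\in W)-\mathbb P_i(p\in W)|\le1/\Delta$;*

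*(R3) $\mathbb E_{X_i}p^2\le2\|p\|_i^2$.*

*Proof.* (R1) is a Chernoff bound. Condition on the sizes $|X_i|$, and let $V=\dim\mathcal P_t\le(2d)^t$.

The sets $\{p\in W\}$ have VC dimension $O(V)$. By [VC71], $O(\Delta^3(V+\log(1/\beta)))$ samples estimate all their probabilities to within $1/\Delta$, except with probability $\beta$. This gives (R2).

Let $\Gamma$ be the Gram matrix on $X_i$ of an $L^2(G_i)$-orthonormal basis of $\mathcal P_t$. Fact 3.1(c) gives $\mathbb E\|\Gamma-I\|_F^2\le9^tV^2/|X_i|$. Markov's inequality now gives (R3). ∎

From here on the sample is regular, and every argument is deterministic.

### 3.3 Partial Clustering Definitions

Let $\eta_*=w/(C_1t)$ for a large absolute constant $C_1$. One round of refinement has a parameter $\eta\le\eta_*$, from which we set
$$K=\eta^{-2t},\qquad B=K^{10k},\qquad\alpha=B^{-20t}=\eta^{400kt^2}.$$
We assume $1/\Delta\le\alpha$. Since $K\ge(C_1t/w)^8$ and $B\ge K^{20}$, a spare factor of $K$ absorbs constants, $t$ and $1/w$.

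A *weighting* is a map $\omega:Y\to[0,1]$, extended by zero to $X\setminus Y$. As a subscript, $\omega$ denotes the distribution proportional to it. A set is *heavy* if its total weight is at least $wn/2$.

For nonempty $J\subseteq[k]$, we say that $\omega$ is *$\alpha$-close to $J$* if
$$\|\omega-\mathbf 1_{X_J}\|_1\le\alpha n.$$
A *refinement* of such an $\omega$ is a pair of weightings that are $\eta$-close to $J'$ and $J''$, for some partition of $J$ into nonempty sets $J',J''$.

## 4 Filtering with a Poincaré Inequality

**Theorem 4.1 (Refine or certify).** *Let $\omega$ be $\alpha$-close to $J$. In time $n^{O(1)}$, Algorithm 1 returns one of two things: a refinement, or a weighting $\omega$ that is still $\alpha$-close to $J$ together with coordinates in which*
$$\mathbb E_\omega x=0,\qquad\mathbb E_\omega xx^\top=I_d,\qquad\operatorname{Var}_\omega p\le B^2\|\nabla p\|_\omega^2\quad\text{for all }p\in\mathcal P_t.\tag{3}$$

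### 4.1 Typical Points and Cuts

Let $\omega$ be $\alpha$-close to $J$. Given polynomials $p_i\in\mathcal P_t$ for $i\in J$, call $x\in X_i$ *typical* if
$$\|p_i\|_i/K\le|p_i(x)|\le K\|p_i\|_i.$$
All other points, including those outside $X_J$, are atypical.

**Lemma 4.2 (Typical points).** *For $i\in J$, at most an $\eta/2$ fraction of $X_i$ is atypical, and the typical points of $X_i$ form a heavy set. The set of all atypical points is not heavy. Moreover,*
$$\|p\|_i\le K^2\|p\|_\omega\qquad\text{for all }p\in\mathcal P_t,\ i\in J.\tag{4}$$

*Proof.* By Fact 3.1(a), Markov's inequality and (R2), the atypical fraction of $X_i$ is at most $O(t\eta^2)+K^{-2}+2/\Delta\le\eta/2$. So the typical points of $X_i$ weigh at least $(1-\eta/2)wn-\alpha n\ge wn/2$. All atypical points together weigh at most $(\alpha+\eta/2)n<wn/2$. Taking $p_i=p$ gives $\|p\|_\omega^2\ge(w/2)\|p\|_i^2/K^2$, which implies (4). ∎

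By (4), the covariance of $\omega$ is invertible. In coordinates that make $\omega$ isotropic, (4) for linear $p$ gives
$$\|\Sigma_i\|\le K^4,\qquad\|\mu_i\|\le K^2\qquad(i\in J).\tag{5}$$

Call $\tau>0$ a *cut* for $p\in\mathcal P_t$ if the sets $\{|p|\le\tau\}$ and $\{|p|>\tau\}$ are heavy but $\{\tau/K^2\le|p|\le K^2\tau\}$ is not. These sets change at only $O(n)$ values of $\tau$, so we can find a cut whenever one exists.

**Lemma 4.3 (Cuts).**

*(a) If $\tau$ is a cut for $p$, the restrictions of $\omega$ to $\{|p|\le\tau\}$ and $\{|p|>\tau\}$ form a refinement.*

*(b) If $p$ has no cut, then $\|p\|_j\le K^{6k}\|p\|_i$ for all $i,j\in J$.*

*Proof.* Use Lemma 4.2 with every $p_i=p$.

(a) Suppose $\tau\in[\|p\|_i/K,\,K\|p\|_i]$ for some $i\in J$. Then the typical points of $X_i$ make $\{\tau/K^2\le|p|\le K^2\tau\}$ heavy, a contradiction. So the typical points of each component lie on one side of $\tau$, which partitions $J$ into $J'$ and $J''$. Both sides are heavy, so both contain typical points, and $J',J''$ are nonempty. The restrictions are within $\ell_1$ distance $\alpha n+\eta n/2\le\eta n$ of $\mathbf 1_{X_{J'}}$ and $\mathbf 1_{X_{J''}}$.

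(b) Suppose the inequality fails, and sort the norms $\|p\|_i$, $i\in J$. Two consecutive ones have ratio above $K^6$. Let $\tau$ be their geometric mean. No typical point has $\tau/K^2\le|p|\le K^2\tau$, and each side of $\tau$ holds all typical points of some component. So $\tau$ is a cut. ∎

### 4.2 Proof of Theorem 4.1

> **Algorithm 1 (Filtering).** Repeat the following steps.
> 1. Change coordinates so that $\omega$ has mean $0$ and covariance $I_d$.
> 2. Find $q\in\mathcal P_t$ maximizing $\operatorname{Var}_\omega q$ subject to $\|\nabla q\|_\omega=1$. If $\operatorname{Var}_\omega q\le B^2$, return $\omega$.
> 3. Let $a$ be the least number for which $\{q\le a\}$ is heavy, and put $p=q-a$. If $p$ has a cut, return the resulting refinement.
> 4. Multiply each $\omega(x)$ by $1-p(x)^2/\max_{y:\,\omega(y)>0}p(y)^2$.

By (4), $\|\nabla q\|_\omega>0$ for nonconstant $q$, so step 2 is a generalized eigenvalue problem. Step 4 sets a positive weight to zero, so it runs at most $n$ times. It remains to show that step 4 keeps $\omega$ $\alpha$-close to $J$.

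Apply (4) to the partial derivatives of $q$. With Fact 3.1(b) and (5), this gives
$$\operatorname{Var}_iq\le K^4\|\nabla q\|_i^2\le K^8\qquad(i\in J).$$
Now use Lemma 4.2 with $p_i=q-\mathbb E_iq$, so that typical points of $X_i$ have $|q-\mathbb E_iq|\le K^5$. Let $i_0\in J$ minimize $\mathbb E_iq$. Then $\{q\le\mathbb E_{i_0}q+K^5\}$ is heavy and $\{q<\mathbb E_{i_0}q-K^5\}$ is not. Hence $|a-\mathbb E_{i_0}q|\le K^5$, and $\|p\|_{i_0}\le K^6$.

If we reach step 4, then $p$ has no cut. Lemma 4.3(b) gives $\|p\|_i\le K^{6k+6}\le B/K^2$ for all $i\in J$. By (R3),
$$\sum_{x\in X_J}\omega(x)p(x)^2\le\frac{2nB^2}{K^4},\qquad\text{whereas}\qquad\sum_x\omega(x)p(x)^2\ge\frac{wn}2\operatorname{Var}_\omega q\ge\frac{wnB^2}2.$$
So at most half of the weight removed in step 4 comes from $X_J$. Therefore $\|\omega-\mathbf 1_{X_J}\|_1$ does not increase. ∎

## 5 Identifying the Relevant Subspace via SVD

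In this section $\omega$ is $\alpha$-close to $J$ and satisfies (3), and $i$ ranges over $J$. Put $\pi_i=|X_i|/|X_J|\ge w$ and
$$\mathcal M_J=\sum_i\pi_iG_i,\qquad T_j=\mathbb E_{\mathcal M_J}H_j,\qquad\widehat T_j=\mathbb E_\omega H_j,\qquad\delta=B^{-6t}.$$
Flatten $\widehat T_1,\dots,\widehat T_t$ into matrices with $d$ rows and place them side by side. Let $U$ be the span of the left singular vectors of this matrix whose singular values exceed $\delta$.

**Theorem 5.1 (Subspace finding).** *We have $\dim U\le1/\alpha$. Moreover, $\|S_iv\|\le B^{-2}$ for every $i\in J$ and every unit vector $v\perp U$.*

### 5.1 Hermite Moments

**Lemma 5.2 (Moment bounds).** *For $i\in J$, $p\in\mathcal P_t$ and $j\le t$:*

*(a) $\|p-\mathbb E_ip\|_\omega\le2K^2B\,\|\nabla p\|_\omega$;*

*(b) $\|S_i\|_F\le B^2$;*

*(c) $\|\widehat T_j\|_F\le B^{3t}$ and $\|\widehat T_j-T_j\|_F\le\delta$.*

*Proof.* (a) By (3), $\|p-\mathbb E_\omega p\|_\omega\le B\|\nabla p\|_\omega$. Then (4) gives $|\mathbb E_ip-\mathbb E_\omega p|\le K^2B\|\nabla p\|_\omega$. Add the two bounds.

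(b) Take $p=x^\top Qx$ with $Q$ symmetric and $\|Q\|_F=1$. Then $\|\nabla p\|_\omega=2$ and $\mathbb E_ip-\mathbb E_\omega p=\langle Q,S_i+\mu_i\mu_i^\top\rangle$. By (a) and (5), $\|S_i\|_F\le4K^2B+K^4\le B^2$.

(c) By (2), (5) and (b), $\|\mathbb E_iH_j\|_F\le j!\,B^j$. Let $\lambda_j$ be the maximum of $\|p\|_\omega$ over $p=\langle Q,H_j\rangle$ with $Q$ symmetric and $\|Q\|_F=1$. For such $p$, the derivative formula gives $\|\nabla p\|_\omega\le j\lambda_{j-1}$. So (a) yields
$$\lambda_j\le j!\,B^j+2K^2B\,j\lambda_{j-1}.$$
As $\lambda_0=1$, induction gives $\lambda_j\le j!\,B^{2j}\le B^{3t}$. This proves the first claim.

For the second, fix such a $p$. The distribution $\omega$ is within total variation distance $\alpha/w$ of the uniform distribution on $X_J$. So by (R2), the distribution functions of $p$ under $\omega$ and $\mathcal M_J$ differ by at most $2\alpha/w$. By (4), $p$ has norm at most $L=K^2B^{3t}$ under both distributions. By Markov's inequality, the two functions therefore also differ by at most $L^2/y^2$ at each point $y$. Integrating,
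$$|\langle Q,\widehat T_j-T_j\rangle|\le\int_{\mathbb R}\min\{2\alpha/w,\ L^2/y^2\}\,dy=4L\sqrt{2\alpha/w}\le\delta.\qquad∎$$

The matrix defining $U$ has squared Frobenius norm at most $tB^{6t}$. Hence $\dim U\le tB^{6t}/\delta^2\le1/\alpha$, the first part of Theorem 5.1.

Now fix a unit vector $v\perp U$. Then $\|\widehat T_j(v,\cdot)\|_F\le\delta$, and isotropy gives $\widehat T_1=0$ and $\widehat T_2=0$. By Lemma 5.2(c),
$$\|T_1\|\le\delta,\qquad\|T_2\|_F\le\delta,\qquad\|T_j(v,\cdot)\|_F\le2\delta\quad(1\le j\le t).\tag{6}$$

### 5.2 Proof of Theorem 5.1 for Equal Means

Here $\delta=B^{-24}$. The common mean is $T_1$, so its norm is at most $\delta$. By (2), $T_4$ is within Frobenius distance $\delta^4+6\delta^2B^2\le\delta$ of $3\sum_i\pi_i\operatorname{Sym}(S_i\otimes S_i)$. Evaluate this tensor at $(v,v,u,u)$ for a unit vector $u$. By (6),
$$\sum_i\pi_i\Big[(v^\top S_iv)(u^\top S_iu)+2(u^\top S_iv)^2\Big]\le3\delta.$$
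The choice $u=v$ gives $\sum_i\pi_i(v^\top S_iv)^2\le\delta$, so $\sum_i\pi_i|v^\top S_iv|\le\sqrt\delta$. For general $u$ we then get
$$2w\,(u^\top S_iv)^2\le3\delta+B^2\sqrt\delta\le2B^{-10}.$$
Hence $\|S_iv\|\le B^{-2}$. ∎

### 5.3 Proof of Theorem 5.1 for Identical Covariances

Write $S$ for the common $S_i$. Put $s=-v^\top Sv$, so that $|s|\le B^2$, and put $m_j=\sum_i\pi_i\langle\mu_i,v\rangle^j$. The generating function at $\xi=yv$ gives
$$\sum_jm_j\frac{y^j}{j!}=e^{sy^2/2}\sum_jT_j(v,\dots,v)\frac{y^j}{j!}.$$
Thus $m_j=\sum_lc_{j,l}\,s^l\,T_{j-2l}(v,\dots,v)$, where $T_0=1$. For even $j\le t$, (6) bounds all terms except $l=j/2$:
$$\big|m_j-(j-1)!!\,s^{j/2}\big|\le2\delta\,j!\,B^j\le B^{-4t}=:\gamma.\tag{7}$$

Since every $\pi_i\ge w$, we have $m_{4r}\le m_{2r}^2/w$. Gaussian moments grow faster than this allows. With $b_1=(2r-1)!!$ and $b_2=(4r-1)!!$,
$$\frac{b_2}{b_1^2}=\prod_{l=1}^r\frac{2r+2l-1}{2l-1}\ge2^r\ge\frac4w.$$
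Combining these two bounds with (7),
$$b_2s^{2r}-\gamma\le m_{4r}\le\frac2w\big(b_1^2s^{2r}+\gamma^2\big)\le\tfrac12b_2s^{2r}+\gamma.$$
As $b_2\ge4$, we get $s^{2r}\le\gamma=B^{-16r}$. So $|s|\le B^{-8}$, and $m_2\le2B^{-8}$ by (7). Finally, $S=T_2-\sum_i\pi_i\mu_i\mu_i^\top$, so (5) and (6) give
$$\|Sv\|\le\delta+K^2\sqrt{m_2}\le B^{-2}.\qquad∎$$

## 6 Clustering Mixtures of Centered or Identical-Covariance Gaussians

**Theorem 6.1 (Main theorem).** *Let $\mathcal M=\sum_{i\le k}w_iG_i$ be in Case I or Case II, with pairwise $\Delta$-separated components. Suppose $\Delta\ge f$, $\varepsilon\le1/f$ and $n\ge(d^t\Delta)^{C'}$. Let the input be either*

- *$n$ independent samples from a distribution within total variation distance $\varepsilon$ of $\mathcal M$, or*
- *$n$ independent samples from $\mathcal M$, of which an adaptive adversary has replaced at most $\varepsilon n$.*

*A deterministic algorithm, given $k$, $w_{\min}$ and the case, partitions the input into sets $\widehat X_1,\dots,\widehat X_k$ in time $g\cdot n^{O(1)}$. With probability $1-O(1/(d\Delta))$, after relabeling,*
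$$\sum_i|\widehat X_i\,\triangle\,X_i|\le O\big(\varepsilon+k\Delta^{-1/5}\big)\,n.$$
*In particular, $|\widehat X_i\,\triangle\,X_i|\le O\big(kw_{\min}^{-1}\max\{\varepsilon,\Delta^{-1/5}\}\big)\,|X_i|$ for every $i$.*

In the first model, $X$ is a clean sample optimally coupled with the input, point by point. Theorems 1.1 and 1.2 are the case $\Delta=f$, because $f^{-1/5}\le k^{-k}$.

### 6.1 Partial Clustering Refinement

> **Algorithm 2 (Refinement).**
> 1. Run Algorithm 1. If it returns a refinement, return that.
> 2. Otherwise compute $U$. Try every $\ell(x)=\langle u,x\rangle-a$, with $u$ in a $B^{-2}$-net of the unit ball of $U$ and $a$ in a $B^{-2}$-net of $[-K^2,K^2]$.
> 3. If some $\ell$ has a cut, return the resulting refinement. Otherwise return the filtered $\omega$ as a *leaf*.

Since $\dim U\le1/\alpha$, grid nets give at most $\exp(\alpha^{-2})$ functions $\ell$.

**Lemma 6.2 (Leaves).** *On input $\alpha$-close to $J$, Algorithm 2 returns a refinement or a leaf $\omega$. A leaf satisfies*
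$$B^{-4}\|p\|_i\le\|p\|_\omega\le B^4\|p\|_i\qquad\text{for all }p\in\mathcal P_2,\ i\in J.$$

*Proof.* Refinements are correct by Theorem 4.1 and Lemma 4.3(a). So suppose a leaf is returned.

We claim that $\Sigma_i\succeq B^{-2}I_d$ for all $i\in J$. If not, some $\Sigma_i$ has a unit eigenvector $z$ with eigenvalue $\lambda<B^{-2}$. For unit $v\perp U$, Theorem 5.1 gives
$$(1-\lambda)|\langle z,v\rangle|=|z^\top S_iv|\le B^{-2}.$$
So $z$ is within $2B^{-2}$ of $U$. Hence we try some $\ell$ with $\|u-z\|\le3B^{-2}$ and $|a-\langle u,\mu_i\rangle|\le B^{-2}$. By (5),
$$\|\ell\|_i\le\|\Sigma_i^{1/2}u\|+B^{-2}\le B^{-1}+3K^2B^{-2}+B^{-2}\le2/B.$$
On the other hand, by (6), $\mathcal M_J$ has covariance $I_d+T_2-T_1T_1^\top\succeq(1-2\delta)I_d$. So $\|\ell\|_j\ge1/2$ for some $j\in J$. As $B/4>K^{6k}$, Lemma 4.3(b) shows that $\ell$ has a cut. This contradiction proves the claim.

Now let $p\in\mathcal P_2$, with $b=\nabla p(\mu_i)$ and $Q=\nabla^2p$. The claim and (1) give $\|b\|\le B\|p\|_i$ and $\|Q\|_F\le2B^2\|p\|_i$. Since $\nabla p(x)=b+Q(x-\mu_i)$ and $\omega$ is isotropic,
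$$\|\nabla p\|_\omega\le\|b\|+(1+K^2)\|Q\|_F\le5K^2B^2\|p\|_i.$$
Lemma 5.2(a) yields $\|p\|_\omega\le(1+10K^4B^3)\|p\|_i\le B^4\|p\|_i$. The other inequality follows from (4). ∎

### 6.2 Proof of Theorem 6.1

Put $D=400kt^2$ and $\alpha_h=\eta_*^{D^{k-h}}$ for $0\le h\le k$. Since $k\le w_{\min}^{-1}$, we have $f\ge4/\alpha_0$ once the constant $C$ is large enough.

> **Algorithm 3 (Clustering).**
> 1. Start from $\omega=\mathbf 1_Y$ at depth $0$. At depth $h$, run Algorithm 2 with $\eta=\alpha_{h+1}$, and recurse on both parts of any refinement. Let $\omega_1,\dots,\omega_k$ be the leaves.
> 2. For each pair of leaves, choose an ordering $(i,j)$ and a nonzero $p\in\mathcal P_2$ maximizing $\|p\|_{\omega_j}/\|p\|_{\omega_i}$. Put $\tau=(\|p\|_{\omega_i}\|p\|_{\omega_j})^{1/2}$. At a point $x$, this test is won by $i$ if $|p(x)|\le\tau$, and by $j$ otherwise.
> 3. Label each input point by the index that wins all of its $k-1$ tests, or arbitrarily if there is none.

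With the stated probability, $X$ is regular and at most $2\max\{\varepsilon,1/\Delta\}\,n$ points are replaced. In the first model the latter is a Chernoff bound. Thus $\mathbf 1_Y$ is $\alpha_0$-close to $[k]$.

**The recursion.** A call at depth $h$ has $\alpha=\eta^D=\alpha_h\ge1/\Delta$. By induction, its input is $\alpha_h$-close to some $J$, and the sets $J$ at the leaves partition $[k]$. Each refinement splits $J$ properly, so the depth is at most $k-1$ and there are fewer than $2k$ calls. Step 2 consists of generalized eigenvalue problems. The total time is therefore $\exp(\alpha_0^{-2})\,n^{O(1)}\le g\cdot n^{O(1)}$.

**The leaves.** In every call, $B^4=\alpha^{-1/(5t)}\le\Delta^{1/20}$. If a leaf had distinct $i,j\in J$, Lemma 6.2 would give $\|p\|_i\le\Delta^{1/10}\|p\|_j$ for all quadratics, in both orderings. This contradicts Lemma 3.3. So there are exactly $k$ leaves, and after relabeling,
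$$\Delta^{-1/20}\|p\|_i\le\|p\|_{\omega_i}\le\Delta^{1/20}\|p\|_i\qquad(p\in\mathcal P_2).\tag{8}$$

**The labels.** By Lemma 3.3 and (8), the maximum ratio in step 2 is at least $\Delta^{9/10}/2$. Using (8) again,
$$\tau\ge\tfrac12\Delta^{2/5}\|p\|_i,\qquad\tau\le2\Delta^{-2/5}\|p\|_j.$$
By Markov's inequality, $i$ loses this test with probability $O(\Delta^{-4/5})$ under $G_i$. By Fact 3.1(a) in degree two, $j$ loses it with probability $O(\Delta^{-1/5})$ under $G_j$. Because (R2) is uniform in $p$ and $\tau$, the same bounds hold on $X_i$ and $X_j$.

A union bound over the $k-1$ tests of each index shows that at most $O(k\Delta^{-1/5})\,n$ clean points are mislabeled. The replaced points add $O(\varepsilon+1/\Delta)\,n$ to the error. The last assertion of the theorem follows from (R1). ∎
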